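\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}

\begin{document}

\title{Duality for MIMO Amplify-and-Forward Relay Networks with Arbitrary Topology and Multiple Linear Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study MIMO amplify-and-forward (AF) relay networks with direct links, loops and any number of linear constraints on the transmit covariance. Liu, Lau and Liu proved that a layered network and its dual have the same achievable region under one network-wide constraint or one constraint per hop. We remove the layering assumption and determine which families of constraints have a dual. The answer is a semidefinite feasibility condition, called \emph{compatibility}. For independent noises and costs that add over transmitters, it says that, in suitable coordinates at each transmitter, every constraint matrix commutes with the channel Gram matrix of every receiver. Compatible constraints have an exact dual in every network. Conversely, under a rank condition on the channel, constraints that have a dual valid in every network and for all budgets must be compatible, even if time sharing is allowed. In particular, per-hop duality holds in any topology, per-antenna constraints can be dualized on invertible point-to-point hops, and per-relay constraints can be dualized exactly when the relays are orthogonal at every receiver. For several arbitrary constraints on each hop, we find the optimal factor by which the worst-case noise dual can be in error.
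\end{abstract}

\begin{IEEEkeywords}
MIMO Networks, Amplify and Forward, Relay, Duality, Multiple Linear Constraints
\end{IEEEkeywords}

\section{Introduction}

Amplify-and-forward (AF) relaying extends the reach of a wireless network by linear processing alone, and duality is one of the main tools for analyzing it. A duality theorem says that a network supports the same rates as the network obtained by reversing every transmission, so that a design problem can be solved in the easier direction. Duality between the multiple-input multiple-output (MIMO) multiaccess channel (MAC) and broadcast channel (BC) under a sum power constraint was proved in \cite{VJG,VT} and extended to interference networks in \cite{SCR,BMAC}. For AF relays it was proved with single-antenna terminals in \cite{JGH}, for two-hop MIMO MAC/BC networks in \cite{GJ}, and for multi-hop MIMO systems in \cite{RK}. The most general result of this kind known to us is due to Liu, Lau and Liu \cite{LLL}. They allow many sources, destinations and relays, arranged in layers so that each layer hears only the preceding one. They prove duality under a single linear constraint (Type I) and under one linear constraint per hop (Type II), and they note that this does not cover per-relay power constraints.

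Later work has treated imperfect channel knowledge \cite{CRMH}, linear coding with perfect feedback \cite{BSW} and compressing relays \cite{LLPY}, again with at most one power constraint per hop. For general broadcast networks, reciprocity is known up to a constant gap \cite{KRV}. When several constraints act on one hop, the known dualities make the dual noise a variable. It is chosen in the worst case in \cite{YL,ZZLXP,DLX,DRU}, and as a fixed point depending on the transceivers in \cite{BV}.

In this paper we allow any topology and any finite family of linear constraints. We ask when there is a dual in the sense of \cite{LLL}, with one fixed noise covariance and one dual constraint, carrying the same budget, for each original constraint. The contributions are as follows.
\begin{itemize}
\item \textbf{Duality under Compatible Constraints:} We define a condition on the channel and the constraints, called compatibility, and show that it gives an exact dual in every network (Theorem~\ref{thm:suff}). No layering, rank condition or time sharing is needed, and the constraint matrices need not commute with one another. The Type I and Type II dualities are special cases.
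\item \textbf{Necessity of Compatibility:} Under a rank condition, no other family has a dual that is valid in every network (Theorem~\ref{thm:main}). The proof first recovers symmetries of the channel from the rates of a three-hop test network. It then shows that these symmetries generate a self-adjoint algebra.
\item \textbf{Per-hop, Per-antenna and Per-relay Constraints:} We obtain per-hop duality in any topology and per-antenna duality on invertible point-to-point hops. We decide the per-relay case with no rank condition. Finally, with $m$ constraints on a hop, the worst-case noise dual is accurate within a factor $m$ in the budgets, and this factor is optimal (Theorem~\ref{thm:gap}).
\end{itemize}

Section~\ref{sec:model} sets up the model and two preliminary lemmas. Section~\ref{sec:duality} contains the duality theorem and its converse. Section~\ref{sec:app} applies them to power constraints, and Section~\ref{sec:concl} concludes. The longer proofs are in the Appendix.

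\section{System Model and Preliminaries}\label{sec:model}

\subsection{AF Relay Network with Arbitrary Topology}

A \emph{port} is a group of antennas whose signals are processed jointly. There are finitely many transmit ports $u$ and receive ports $v$, with finite-dimensional complex signal spaces $X=\bigoplus_u X_u$ and $Y=\bigoplus_v Y_v$. A relay node owns one port of each kind. The channel is
\[
y=Hx+w,
\]
where $w$ is circularly symmetric complex Gaussian (CSCG) with covariance $W\succ0$. We write $H_{vu}$, $H_{v\cdot}$ and $H_{\cdot u}$ for the blocks, block rows and block columns of $H$. A matrix on $X$ or $Y$ is \emph{local} if it is block diagonal with respect to the ports. A \emph{hop} is a connected component of the bipartite graph that joins $u$ and $v$ when $H_{vu}\neq0$.

A \emph{network} on $H$ consists of the following.
\begin{enumerate}
\item A set of \emph{relay connections} $v\to u$, along which the signal received at $v$ may be forwarded by $u$.
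\item Data links $l=1,\dots,L$, each with a nonempty set of source ports and a nonempty set of destination ports. Their coordinate inclusions into $X$ and $Y$ are $E_l$ and $\hat E_l$.
\item A coupling matrix $\Phi=[\phi_{l,k}]\in\{0,1\}^{L\times L}$ with zero diagonal. As in \cite{BMAC,LLL}, link $l$ treats link $k$ as noise if $\phi_{l,k}=1$. Otherwise that interference is removed, for example by successive cancellation or dirty paper coding.
\end{enumerate}

\subsection{Schemes and Achievable Region}

A \emph{scheme} consists of input covariances $\Sigma_l\succeq0$ and a relay matrix $F:Y\to X$, with $F_{uv}=0$ unless $v\to u$ is a relay connection. For stability we require that $FH$ have spectral radius less than one. This is automatic if the network is \emph{acyclic}, meaning that the nonzero channel blocks and the relay connections form no directed cycle. The transmitted signal is $x=Fy+\sum_lE_ls_l$, where the $s_l$ are independent CSCG vectors with covariances $\Sigma_l$.

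Put $Z=(I-FH)^{-1}$ and $\tilde Z=(I-HF)^{-1}$, so that $HZ=\tilde ZH$ and $ZF=F\tilde Z$. The end-to-end channels, the effective noise covariances and the transmit covariance are
\begin{equation}\label{eq:eff}
\check H_{l,k}=\hat E_l^\dagger HZE_k,\qquad
W_l'=\hat E_l^\dagger\tilde ZW\tilde Z^\dagger\hat E_l,\qquad
\Sigma^x=Z\Big(\sum_lE_l\Sigma_lE_l^\dagger+FWF^\dagger\Big)Z^\dagger .
\end{equation}
The rate of link $l$, in nats, is
\[
\mathcal I_l=\log\det\big(I+\check H_{l,l}\Sigma_l\check H_{l,l}^\dagger\Omega_l^{-1}\big),\qquad
\Omega_l=W_l'+\sum_k\phi_{l,k}\check H_{l,k}\Sigma_k\check H_{l,k}^\dagger .
\]

The constraints are given by matrices $B_1,\dots,B_N\succeq0$ on $X$ with positive definite sum. The \emph{achievable region} $\cR$ is the closure of the set of $(r,P)\in\mathbb R_+^L\times\mathbb R_+^N$ for which some scheme has
\[
\mathcal I_l\geq r_l\quad\forall l,\qquad \Tr(B_n\Sigma^x)\leq P_n\quad\forall n .
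\]
We write $\cR(P)=\{r:(r,P)\in\cR\}$. Time sharing replaces $\cR$ by its closed convex hull.

\begin{rem}\label{rem:closed}
In an acyclic network the closure adds nothing. Bounded costs bound $\Sigma^x$, hence $ZF$ and $Z=I+ZFH$. Since $\det Z=1$, they also bound $Z^{-1}$, $F$ and the $\Sigma_l$, and compactness applies.
\end{rem}

\subsection{The Dual Network}

\begin{defn}[Dual network]
\emph{Dual data} consist of a noise covariance $\hat W\succ0$ on $X$ and constraint matrices $A_1,\dots,A_N\succeq0$ on $Y$ with positive definite sum. The dual of a network has channel $H^\dagger$, noise covariance $\hat W$ and constraint matrices $A_n$. Its relay connections and links are reversed, and its coupling matrix is $\Phi^T$. Its achievable region is denoted by $\hat\cR$.
\end{defn}

In \cite{LLL}, the dual data of a hop do not depend on the traffic or on the other hops. We ask for the same property. An \emph{extension} of $H$ is a channel $H\oplus H_e$, where $H_e$ is an arbitrary channel between new ports, possibly none. In both directions the new ports have independent white noise of unit variance and one further constraint, on their sum power.

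\begin{defn}[Exact dual]
Dual data are \emph{exact} if $\cR=\hat\cR$ for every network on every extension of $H$. They are \emph{exact under time sharing} if $\cR$ and $\hat\cR$ have the same closed convex hull for every such network.
\end{defn}

For $\lambda\in\mathbb R_{++}^N$ we write $B(\lambda)=\sum_n\lambda_nB_n$ and $A(\lambda)=\sum_n\lambda_nA_n$. Both are positive definite. The all-ones vector is $\one$.

\subsection{Rate Duality under a Single Constraint}

The first lemma carries Type I duality over to any topology. Its proof, in Appendix~\ref{app:single}, follows the network equivalence argument of \cite{LLL} and the covariance transformation of \cite{BMAC,SCR}.

\begin{lem}[Single constraint]\label{lem:single}
Fix a scheme with transmit covariance $\Sigma^x$. For every $B\succ0$ there is a dual scheme that achieves at least the same rates when the dual noise covariance is $B$. Its transmit covariance $\mathcal M(B)$ is linear in $B$ and satisfies $\Tr(W\mathcal M(B))\leq\Tr(B\Sigma^x)$.
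\end{lem}

A \emph{symmetry} of $H$ is a pair $(S,T)$ of invertible local matrices with $SH=HT$.

\begin{lem}[Change of dual noise]\label{lem:sym}
Let $(S,T)$ be a symmetry. If a dual scheme has transmit covariance $\hat\Sigma^x$ under noise $T^\dagger\hat WT$, then some dual scheme has the same rates and transmit covariance $S^{-\dagger}\hat\Sigma^xS^{-1}$ under noise $\hat W$.
\end{lem}

\begin{proof}
In $\hat y=H^\dagger\hat x+\hat w$, substitute $\hat x=S^{-\dagger}x'$ and $y'=T^\dagger\hat y$. Then $y'=H^\dagger x'+T^\dagger\hat w$, and we run the given scheme on $(x',y')$. Both substitutions are invertible and are carried out port by port. The relay matrix $F'$ becomes $\hat F=S^{-\dagger}F'T^\dagger$, which has the same zero blocks, and $\hat FH^\dagger$ is similar to $F'H^\dagger$.
\end{proof}

\section{Duality Results under Multiple Linear Constraints}\label{sec:duality}

This section proves that compatibility is sufficient for an exact dual, and then that it is necessary.

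\subsection{Duality under Compatible Constraints}

Both directions pass through the following notion.

\begin{defn}[Matched dual data]
Dual data are \emph{matched} if for every $\lambda\in\mathbb R_{++}^N$ there is a symmetry $(S_\lambda,T_\lambda)$ with
\begin{equation}\label{eq:match}
S_\lambda WS_\lambda^\dagger=A(\lambda),\qquad T_\lambda^\dagger\hat WT_\lambda=B(\lambda).
\end{equation}
\end{defn}

\begin{thm}[Duality from symmetries]\label{thm:match}
Matched dual data are exact under time sharing. They are exact if $(S_\lambda,T_\lambda)$ can be chosen continuously in $\lambda$.
\end{thm}

See Appendix~\ref{app:match} for the proof. The next condition supplies a continuous choice.

\begin{defn}[Compatible constraints]
The matrices $B_1,\dots,B_N$ are \emph{compatible} with $(H,W)$ if there are dual data such that, for every $n$,
\begin{equation}\label{eq:comp}
A_nW^{-1}\text{ and }\hat W^{-1}B_n\text{ are local},\qquad A_nW^{-1}H=H\hat W^{-1}B_n .
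\end{equation}
\end{defn}

Condition \eqref{eq:comp} is linear in $(\hat W^{-1},A_1,\dots,A_N)$, so compatibility is a semidefinite feasibility problem.

\begin{thm}[Duality under compatible constraints]\label{thm:suff}
Dual data satisfying \eqref{eq:comp} are exact.
\end{thm}

\begin{proof}
The matrices $a=A(\lambda)W^{-1}$ and $b=\hat W^{-1}B(\lambda)$ are local, are similar to positive definite matrices, and satisfy $aH=Hb$. Let $S_\lambda$ and $T_\lambda$ be their principal square roots, which are continuous in $\lambda$. For each $\lambda$, interpolation on the two spectra gives one real polynomial $p$ with $S_\lambda=p(a)$ and $T_\lambda=p(b)$. Hence $(S_\lambda,T_\lambda)$ is a symmetry. From $Wa^\dagger=aW$ and $b^\dagger\hat W=\hat Wb$ we get $S_\lambda WS_\lambda^\dagger=S_\lambda^2W=A(\lambda)$ and $T_\lambda^\dagger\hat WT_\lambda=\hat WT_\lambda^2=B(\lambda)$. Now apply Theorem~\ref{thm:match}.
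\end{proof}

When the noises at different ports are independent and the costs add over ports, the $A_n$ can be eliminated.

\begin{prop}[Commutation form]\label{prop:comm}
Let $W$ and all $B_n$ be local, and let $\Gamma_v=H_{v\cdot}^\dagger W_v^{-1}H_{v\cdot}$ be the Gram matrix of receive port $v$. The $B_n$ are compatible if and only if there is a local $K\succ0$ with
\begin{equation}\label{eq:comm}
\Gamma_vKB_n=B_nK\Gamma_v\qquad\forall v,n .
\end{equation}
Moreover, any dual data satisfying \eqref{eq:comp} are local.
\end{prop}

\begin{proof}
Under \eqref{eq:comp}, the $A_n$ are local, and so is $K=\hat W^{-1}$, because $KB(\one)$ is. The matrix $\Gamma_vKB_n=H_{v\cdot}^\dagger W_v^{-1}A_{n,v}W_v^{-1}H_{v\cdot}$ is Hermitian, which is \eqref{eq:comm}.

Conversely, put $G_v=W_v^{-1/2}H_{v\cdot}K^{1/2}$ and $\bar B_n=K^{1/2}B_nK^{1/2}$. By \eqref{eq:comm}, $\bar B_n$ commutes with $G_v^\dagger G_v$. Let $U_v$ be the partial isometry in the polar decomposition of $G_v$, and put $\bar A_{n,v}=U_v\bar B_nU_v^\dagger+I-U_vU_v^\dagger$. Then $\bar A_{n,v}G_v=G_v\bar B_n$. So $\hat W=K^{-1}$ and $A_n=\bigoplus_vW_v^{1/2}\bar A_{n,v}W_v^{1/2}$ are dual data satisfying \eqref{eq:comp}.
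\end{proof}

\subsection{Necessity of Compatibility}

Call a channel \emph{column regular} if every $H_{\cdot u}$ has full column rank, and \emph{row regular} if every $H_{v\cdot}$ has full row rank. We first reverse the time-sharing part of Theorem~\ref{thm:match}.

\begin{thm}[Symmetries from duality]\label{thm:test}
Suppose that $H$ is column and row regular, or that $W$, $\hat W$ and all $A_n$ and $B_n$ are local. If the dual data are exact under time sharing, then they are matched.
\end{thm}

The proof is in Appendix~\ref{app:test}. It uses only acyclic networks in which all interference is treated as noise. To pass from matched data to compatibility we need the following.

\begin{assumption}[Rank condition]\label{asm:rank}
One of the following holds.
\begin{enumerate}
\item[(a)] $H$ is column and row regular.
\item[(b)] Each hop is column regular or row regular, $W$ and the $B_n$ are local, and only local dual data are considered.
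\end{enumerate}
\end{assumption}

Almost every fully connected hop is column or row regular, whatever the numbers of antennas, since $\dim X_u>\dim Y$ and $\dim Y_v>\dim X$ cannot both occur on that hop.

\begin{thm}[Characterization of duality]\label{thm:main}
Under Assumption~\ref{asm:rank}, the following are equivalent.
\begin{enumerate}
\item The constraints are compatible with $(H,W)$.
\item There are exact dual data.
\item There are dual data that are exact under time sharing.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:suff} gives 1)$\Rightarrow$2), and 2)$\Rightarrow$3) is trivial. The remaining implication is proved in Appendix~\ref{app:main}.

\begin{rem}[The rank condition cannot be dropped]
Take one transmit port, one receive port, $H=\mathrm{diag}(1,0)$, $W=\hat W=I$ and $A_n=B_n$. Factor $B(\lambda)=T_\lambda^\dagger T_\lambda$ with $T_\lambda$ lower triangular with positive diagonal. Then $(T_\lambda^\dagger,T_\lambda)$ is a continuous family of symmetries satisfying \eqref{eq:match}, so these dual data are exact. But \eqref{eq:comp} would force every $\hat W^{-1}B_n$ to preserve $\ker H$. This is impossible, for any $\hat W$, if the $B_n$ span the $2\times2$ matrices.
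\end{rem}

\begin{rem}[Relation to earlier proofs]
The network dual scaling of \cite{LLL} uses the symmetries that are a positive scalar on each layer, and chooses the scalars by the Perron--Frobenius theorem. Theorem~\ref{thm:match} develops this idea with matrix symmetries. The choice is then nonlinear, and we make it by the fixed point argument used for market equilibria \cite{Debreu}. Unlike the fixed point in \cite{BV}, ours is absorbed into the precoders, so the dual noise does not depend on the scheme. We know of no earlier converse of the kind in Theorems~\ref{thm:test} and~\ref{thm:main}.
\end{rem}

\section{Applications to Power Constraints}\label{sec:app}

We now apply the theorems to the usual power constraints, and then examine the worst-case noise dual.

\subsection{Per-hop and Per-antenna Constraints}

\begin{cor}[Per-hop duality in any topology]\label{cor:hop}
Divide the ports into $N$ groups, each a union of hops. Let $W$ be block diagonal with respect to the groups, and let $B_n$ be supported on group $n$. Let $A_n$ equal $W$ on group $n$ and zero elsewhere. Then $\hat W=B(\one)$ and the $A_n$ are exact dual data.
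\end{cor}

\begin{proof}
The matrices $A_nW^{-1}$ and $\hat W^{-1}B_n$ are the coordinate projections onto group $n$, so \eqref{eq:comp} holds.
\end{proof}

For a layered network with positive definite noise and constraint matrices, one group gives the equality of regions in \cite[Theorem 3]{LLL}, and one group per layer gives that in \cite[Theorem 5]{LLL}. Link-dependent matrices are covered by giving each link its own source and destination port, and Remark~\ref{rem:closed} removes the closure. Corollary~\ref{cor:hop} also allows direct links, two-way relays and relays that hear each other. Taking one port per node and time slot, it covers causal linear relaying with memory and linear coding over noisy feedback links, with a separate budget for each hop in each slot. The dual scheme is then causal in reversed time.

\begin{cor}[Point-to-point hops]\label{cor:p2p}
If $H$ has one transmit port, one receive port and full column rank, then every family of constraints is compatible. For invertible $H$, exact dual data are
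\[
\hat W=H^\dagger W^{-1}H,\qquad A_n=WH^{-\dagger}B_nH^{-1}W .
\]
\end{cor}

\begin{proof}
Take $K=\Gamma_v^{-1}$ in \eqref{eq:comm}. The displayed data satisfy \eqref{eq:comp} by substitution.
\end{proof}

Condition \eqref{eq:comp} is preserved by direct sums. Hence a multiuser network may carry per-antenna constraints, or any other linear constraints, on each such hop, together with one constraint on each remaining hop. Even for layered networks this goes beyond Type II duality.

\subsection{Per-relay Constraints and Generic Hops}

The next two results are proved in Appendix~\ref{app:cor}. The first needs no rank condition and places no restriction on the dual data.

\begin{prop}[Per-relay constraints]\label{prop:relay}
Let $W$ be local. Divide the transmit ports into $N$ classes, and let $B_n$ be the coordinate projection onto class $n$. Exact dual data exist if and only if
\begin{equation}\label{eq:orth}
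H_{vu}^\dagger W_v^{-1}H_{vu'}=0
\end{equation}
for every $v$ and all $u,u'$ in different classes. If \eqref{eq:orth} fails, then there is a network with two links and no relays in which $\cR\neq\hat\cR$ for all dual data.
\end{prop}

\begin{cor}[Generic hops]\label{cor:generic}
Fix the ports of a fully connected hop, and fix local $W$ and $B_n$. Exclude the case of one transmit port and one receive port with $\dim X\leq\dim Y$. For almost every $H$, exact local dual data exist if and only if every $B_n$ is a multiple of $B(\one)$.
\end{cor}

Thus, for generic fully connected hops with local data, Corollaries~\ref{cor:hop} and~\ref{cor:p2p} describe all the possibilities.

\subsection{Worst-case Noise Duality}

For the one-hop BC, multiple constraints can be dualized by taking the worst dual noise \cite{YL,ZZLXP}. We now measure how well this works with AF relays. Let $W$ be block diagonal with respect to the hops. Let each $B_n$ be supported on one hop $q(n)$, and let $N_q$ be the number of constraints on hop $q$. Let $\mathcal D(P)$ be the set of rates that lie, for every $\lambda\in\mathbb R_{++}^N$, in the region of the dual network with noise $B(\lambda)$, with the per-hop constraint matrices of Corollary~\ref{cor:hop}, and with budget $\sum_{q(n)=q}\lambda_nP_n$ on hop $q$.

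\begin{thm}[Optimal gap]\label{thm:gap}
For $P\in\mathbb R_{++}^N$ and $P_n'=N_{q(n)}P_n$,
\[
\cR(P)\subseteq\mathcal D(P)\subseteq\cR(P').
\]
For every $m$ and every $0<\kappa<m$, there is a two-hop network with one source constraint and $m$ per-relay constraints in which the second inclusion fails if the factor $m$ is replaced by $\kappa$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:hop}, the dual region for $\lambda$ equals the forward region under the constraints $\sum_{q(n)=q}\lambda_n\Tr(B_n\Sigma^x)\leq\sum_{q(n)=q}\lambda_nP_n$. This gives the first inclusion, and $\lambda_n=1/P_n$ gives the second.

For optimality, take one link, a source and a destination with $m$ antennas each, and $m$ single-antenna relays. Let both channel matrices and all noise covariances be the identity, and give the source power $\epsilon$. If each relay has power at most $\kappa\epsilon$, then $\|F\|^2\leq\kappa\epsilon$, so the rate is at most $\kappa\epsilon^2$. Now give each relay budget $\epsilon$. For any $\lambda$, the weighted constraint lets the relay of least weight spend $m\epsilon$ while the others are silent. Sending all the source power to that relay shows that $\mathcal D(P)$ contains
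\[
\log\Big(1+\frac{m\epsilon^2}{1+\epsilon+m\epsilon}\Big).
\]
This exceeds $\kappa\epsilon^2$ for small $\epsilon$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Compatible linear constraints have an exact dual in AF relay networks of any topology, and under Assumption~\ref{asm:rank} no others do. The converse concerns duals that are valid in all networks and for all budgets. It does not exclude an equality of regions for one network or one budget vector. For local data without any rank condition, Theorems~\ref{thm:match} and~\ref{thm:test} still characterize exactness under time sharing, but we have no semidefinite criterion in that case. All regions here are those of Gaussian inputs and linear relays, as in \cite{LLL}.

\appendix

\subsection{Proof of Lemma~\ref{lem:single}}\label{app:single}

Take $\hat F=F^\dagger$, which is admissible because $HF$ and $FH$ have the same spectral radius. In the dual network, $Z$ and $\tilde Z$ become $\tilde Z^\dagger$ and $Z^\dagger$. By \eqref{eq:eff}, the dual channel from link $k$ to link $l$ is $\check H_{k,l}^\dagger$, and the effective dual noise is $B_l'=E_l^\dagger Z^\dagger BZE_l\succ0$. With $c_0=\Tr(BZFWF^\dagger Z^\dagger)$, the identity $ZF=F\tilde Z$ gives
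\begin{equation}\label{eq:costs}
\Tr(B\Sigma^x)=c_0+\sum_l\Tr(B_l'\Sigma_l),\qquad
\Tr(W\hat\Sigma^x)=c_0+\sum_l\Tr(W_l'\hat\Sigma_l).
\end{equation}

Decompose the inputs into streams, $\Sigma_l=\sum_{l(i)=l}t_it_i^\dagger$. Discard the streams with $\check H_{l(i),l(i)}t_i=0$. This lowers no rate and raises no cost. Say that stream $j$ \emph{disturbs} stream $i$ if $\phi_{l(i),l(j)}=1$, or if $l(j)=l(i)$ and $j>i$. Let $g_i$ be the minimum mean square error receive vector of stream $i$ against the noise and the disturbing streams. Let $\gamma_i>0$ be its signal to interference plus noise ratio (SINR). By the chain rule, $\mathcal I_l=\sum_{l(i)=l}\log(1+\gamma_i)$.

Put $\Psi_{ij}=|g_i^\dagger\check H_{l(i),l(j)}t_j|^2$ if $j$ disturbs $i$, and $\Psi_{ij}=0$ otherwise. Put
\[
\Delta=\mathrm{diag}\big(|g_i^\dagger\check H_{l(i),l(i)}t_i|^2/\gamma_i\big),\qquad
\eta_i=g_i^\dagger W'_{l(i)}g_i>0,\qquad \hat\eta_i=t_i^\dagger B'_{l(i)}t_i>0 .
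\]
The definition of $\gamma_i$ says that $(\Delta-\Psi)\one=\eta$. So $\Delta^{-1}\Psi$ has row sums less than one, and $(\Delta-\Psi)^{-1}$ exists and is entrywise nonnegative. Let
\[
\hat p=(\Delta-\Psi^T)^{-1}\hat\eta,\qquad \hat\Sigma_l=\sum_{l(i)=l}\hat p_i\,g_ig_i^\dagger .
\]
In the dual network, decode the streams of each link in the reverse order, with receive vectors $t_i$. The equation for $\hat p$ says that stream $i$ has SINR $\gamma_i$. By the chain rule and data processing, the dual rates are at least $\mathcal I_l$. Moreover,
\[
\sum_l\Tr(W_l'\hat\Sigma_l)=\eta^T\hat p=\one^T\hat\eta=\sum_l\Tr(B_l'\Sigma_l),
\]
so \eqref{eq:costs} gives the cost inequality. Finally, $t_i$, $g_i$, $\Delta$ and $\Psi$ do not depend on $B$. Hence $\hat p$ and $\hat\Sigma^x$ are linear in $B$.

\subsection{Proof of Theorem~\ref{thm:match}}\label{app:match}

The hypotheses pass to any extension: if the new constraint has weight $\lambda_e$, use the symmetry $(\sqrt{\lambda_e}I,\sqrt{\lambda_e}I)$ on the new ports. They also hold with the two directions exchanged, since $(T_\lambda^\dagger,S_\lambda^\dagger)$ is a symmetry of $H^\dagger$. It therefore suffices to prove one inclusion in each assertion.

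Fix a scheme, with costs $c_n=\Tr(B_n\Sigma^x)$. By Lemmas~\ref{lem:single} and~\ref{lem:sym}, for every $\lambda$ there is a dual scheme for the noise $\hat W$ with at least the same rates and with costs
\[
\hat c_n(\lambda)=\Tr\big(A_nS_\lambda^{-\dagger}\mathcal M(B(\lambda))S_\lambda^{-1}\big)\geq0 .
\]
By \eqref{eq:match},
\begin{equation}\label{eq:walras}
\lambda^T\hat c(\lambda)=\Tr\big(W\mathcal M(B(\lambda))\big)\leq\lambda^Tc .
\end{equation}
Hence, for $\theta\geq0$ and $\lambda>0$, the supremum of $\theta^Tr-\lambda^TP$ over $\cR$ is at most that over $\hat\cR$. A monotone limit extends this to $\lambda\geq0$. Both regions are closed under lowering rates and raising budgets, so these suprema determine their closed convex hulls. This proves the first assertion.

Now let the symmetries be continuous, and fix $\epsilon>0$. The function $z(\mu)=\hat c(\mu+\epsilon\one)-c$ is continuous on the probability simplex in $\mathbb R^N$. Map $\mu$ to the Euclidean projection of $\mu+z(\mu)$ onto the simplex. By Brouwer's theorem this map has a fixed point $\mu$. There $(\nu-\mu)^Tz(\mu)\leq0$ for all $\nu$ in the simplex. Taking $\nu$ to be a vertex, and using \eqref{eq:walras} and $z\geq-c$, we get
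\[
z_n(\mu)\leq\mu^Tz(\mu)\leq-\epsilon\one^Tz(\mu)\leq\epsilon\one^Tc\qquad\forall n .
\]
So a single dual scheme achieves the given rates and exceeds no $c_n$ by more than $\epsilon\one^Tc$. Letting $\epsilon\to0$ gives $\cR\subseteq\hat\cR$.

\subsection{Proof of Theorem~\ref{thm:test}}\label{app:test}

For positive definite $W,M_Y$ on $Y$ and $B,M_X$ on $X$, define
\begin{equation}\label{eq:psi}
\psi_{W,B}(M_Y,M_X)=\min\big\{\Tr(M_YDWD^\dagger)+\Tr(M_XC^\dagger BC):\ C,D\text{ local},\ DHC=H\big\}.
\end{equation}
The minimum exists because $(I,I)$ is feasible and the objective is coercive. We show that $\psi_{W,B}$ can be read from achievable regions, and that it determines $(W,B)$ up to a symmetry.

\emph{Step 1: The test network.} Fix $M_X$, $M_Y$ and $\omega>1$. Add the following ports.
\begin{itemize}
\item Sources and destinations of $\dim X$ \emph{probe} links and $\dim Y$ \emph{monitor} links, each a separate single-antenna port. The probe sources send the entries of a vector $\sigma$, and the monitor sources those of a vector $\tau$.
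\item A receive port $\bar u$ of the same size as each $u$, and a transmit port $\bar v$ of the same size as each $v$. The ports $\bar v$ together send a vector $\zeta$.
\end{itemize}
Put $\xi=M_X^{1/2}\sigma$ and define $H_e$ as follows. Apart from noise, the probe destinations receive $\sigma$, the ports $\bar u$ receive $\xi$, and the monitor destinations receive
\[
\tau+\omega^{-1/2}M_Y^{1/2}(\omega\zeta-H\xi).
\]
The relay connections are $\bar u\to u$ and $v\to\bar v$, and all interference is treated as noise. This network is acyclic.

A scheme consists of probe powers $p_i$, monitor powers, and two arbitrary local relay matrices, which we write as $C$ and $D/\omega$. Thus $x=C(\xi+w')$ and $\zeta=Dy/\omega$, where $w'$ is the noise at the ports $\bar u$. Monitor $j$ sees interference of power $\iota_j/\omega$, where $\iota_j$ is the variance of entry $j$ of
\[
M_Y^{1/2}\big((DHC-H)\xi+DHCw'+Dw\big).
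\]
If $\Sigma_\xi$ is the covariance of $\xi$, then
\begin{equation}\label{eq:iota}
\sum_j\iota_j=\|M_Y^{1/2}(DHC-H)\Sigma_\xi^{1/2}\|_F^2+\|M_Y^{1/2}DHC\|_F^2+\Tr(M_YDWD^\dagger).
\end{equation}
Let $\Sigma^x$ refer to the original ports, let $P_e$ be the sum power of the new ports, and define
\begin{equation}\label{eq:Lambda}
\Lambda_\omega(W,B)=\inf\Big\{\omega^{-1}\Tr(B\Sigma^x)+P_e-\omega\sum_l\mathcal I_l\Big\}+L(\omega\log\omega-\omega+1),
\end{equation}
where the infimum is over schemes and $L=\dim X+\dim Y$.

\emph{Step 2: The limit.} We claim that
\begin{equation}\label{eq:limit}
\lim_{\omega\to\infty}\Lambda_\omega(W,B)=\|M_Y^{1/2}H\|_F^2+\psi_{W,B}(M_Y,M_X).
\end{equation}
Minimizing over the monitor powers shows that $\Lambda_\omega$ is the infimum of
\begin{equation}\label{eq:loss}
\omega\sum_id\Big(\frac{1+p_i}{\omega}\Big)+\sum_jf_\omega(\iota_j)+\omega^{-1}\Tr\big(BC(\Sigma_\xi+I)C^\dagger\big)+\omega^{-2}\,\mathbb E\|Dy\|^2 .
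\end{equation}
Here $d(t)=t-1-\log t$, and $f_\omega(\iota)=\omega\log(1+\iota/\omega)-\iota/\omega$ for $\iota\leq\omega(\omega-1)$, with $f_\omega$ constant beyond that point. All four terms are nonnegative. The function $f_\omega$ is nondecreasing, and $f_\omega(\iota)\to\iota$ uniformly on bounded sets.

For the upper bound, take a minimizer $(C,D)$ of \eqref{eq:psi} and $p_i=\omega-1$. The first term of \eqref{eq:loss} vanishes and the last is $O(1/\omega)$. The sum of the other two tends to the right side of \eqref{eq:limit}.

For the lower bound, take a sequence $\omega\to\infty$ and schemes along which \eqref{eq:loss} tends to $\liminf\Lambda_\omega$. Each term is then bounded. The first term forces $p_i/\omega\to1$, so $\Sigma_\xi/\omega\to M_X$. The third term then bounds $C$. The second term bounds the $\iota_j$, so by \eqref{eq:iota} $D$ is bounded and $DHC\to H$. Along a subsequence, $(C,D)$ converges to a feasible pair of \eqref{eq:psi}. Dropping the first and last terms of \eqref{eq:loss} and the first term of \eqref{eq:iota} gives the lower bound.

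\emph{Step 3: Use of duality.} Fix $\lambda$ and write $B=B(\lambda)$, $A=A(\lambda)$. The infimum in \eqref{eq:Lambda} is that of a linear function on $\cR$. By hypothesis it equals the corresponding infimum in the dual network with noise $\hat W$ and cost matrix $A$. By Corollary~\ref{cor:hop}, that dual network has the same region as the forward network with noise $A$ and cost matrix $\hat W$. Thus $\Lambda_\omega(W,B)=\Lambda_\omega(A,\hat W)$. By \eqref{eq:limit}, the functions $\psi_{W,B}$ and $\psi_{A,\hat W}$ are equal.

This common function is finite and concave on an open cone, so it is differentiable at some point. There, every minimizer in \eqref{eq:psi} gives a supergradient, which must be the gradient. So minimizers $(C,D)$ for $(W,B)$ and $(C',D')$ for $(A,\hat W)$ satisfy
\begin{equation}\label{eq:grad}
DWD^\dagger=D'AD'^\dagger,\qquad C^\dagger BC=C'^\dagger\hat WC',\qquad DHC=D'HC'=H .
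\end{equation}

\emph{Step 4: The regular case.} Since $H_{\cdot u}=DH_{\cdot u}C_u$ is injective and $H_{v\cdot}=D_vH_{v\cdot}C$ is surjective, $C$ and $D$ are invertible. So are $C'$ and $D'$. By \eqref{eq:grad}, $(D'^{-1}D,\ C'C^{-1})$ is a symmetry satisfying \eqref{eq:match}.

\emph{Step 5: The local case.} Put $G=W^{-1/2}HB^{-1/2}$, $\bar D=DW^{1/2}$ and $\bar C=B^{1/2}C$, so that $\bar DG\bar C=H$. Let $\Pi_Y$ and $\Pi_X$ be the orthogonal projections onto $\bigoplus_v\ran G_{v\cdot}$ and $\bigoplus_u(\ker G_{\cdot u})^\perp$. Replacing $\bar D$ by $\bar D\Pi_Y$ and $\bar C$ by $\Pi_X\bar C$ preserves feasibility, and it strictly lowers the objective unless nothing changes. Hence $\bar D=\bar D\Pi_Y$ and $\bar C=\Pi_X\bar C$.

Feasibility also gives $\operatorname{rank}\bar D_v\geq\operatorname{rank}G_{v\cdot}$ and $\operatorname{rank}\bar C_u\geq\operatorname{rank}G_{\cdot u}$. With $^+$ denoting the pseudoinverse, it follows that $\bar D^+\bar D=\Pi_Y$ and $\bar C\bar C^+=\Pi_X$. Therefore $G=\bar D^+H\bar C^+$. In the same way $G'=A^{-1/2}H\hat W^{-1/2}$ equals $\bar D'^+H\bar C'^+$, where $\bar D'=D'A^{1/2}$ and $\bar C'=\hat W^{1/2}C'$.

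By \eqref{eq:grad}, $\bar D'=\bar DU$ and $\bar C'=V\bar C$ for local unitary matrices $U$ and $V$. So $G'=U^\dagger GV^\dagger$. This says that $(A^{1/2}U^\dagger W^{-1/2},\ \hat W^{-1/2}VB^{1/2})$ is a symmetry, and it satisfies \eqref{eq:match}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Assume 3). By Theorem~\ref{thm:test} the dual data are matched. Replace $S_\lambda$, $T_\lambda$, $A_n$ and $\hat W$ by $S_\one^{-1}S_\lambda$, $T_\one^{-1}T_\lambda$, $S_\one^{-1}A_nS_\one^{-\dagger}$ and $B(\one)$. Then \eqref{eq:match} still holds. Give $X$ the inner product $x^\dagger\hat Wx'$ and $Y$ the inner product $y^\dagger W^{-1}y'$. Adjoints $^*$, norms and orthogonal complements below refer to these inner products. We have
\begin{equation}\label{eq:linear}
S_\one=I,\quad T_\one=I,\qquad S_\lambda S_\lambda^*=A(\lambda)W^{-1},\quad T_\lambda^*T_\lambda=\hat W^{-1}B(\lambda).
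\end{equation}
The last two operators are linear in $\lambda$. No continuity of $S_\lambda$ or $T_\lambda$ is assumed. We use twice the fact that a nonnegative linear function on $\mathbb R_{++}^N$ that vanishes at $\one$ is identically zero.

We also use the following standard facts about finite-dimensional unital complex algebras \cite{Farenick}. An algebra with a faithful, completely reducible representation is semisimple. Every representation of a semisimple algebra is completely reducible, its image equals its double commutant, and its commutant is a direct sum of full matrix algebras. An operator algebra closed under adjoints is $*$-isomorphic to such a direct sum.

\begin{lem}\label{lem:split}
Let $V\subseteq X$ be invariant under all $T_\lambda$. Let $J:V\to Y$ be injective, with $S_\lambda J=JT_\lambda$ on $V$. Then $(JV)^\perp$ is invariant under all $S_\lambda$. Consequently, if $H_{\cdot u}$ is injective, then the $T_\lambda$ act completely reducibly on $X_u$.
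\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $JV$, and let $J^{-1}:JV\to V$ be the inverse of $J$. Since $J^{-1}\Pi S_\lambda\Pi=T_\lambda J^{-1}\Pi$,
\[
\|J^{-1}\Pi S_\lambda(I-\Pi)\|_F^2=\|J^{-1}\Pi S_\lambda\|_F^2-\|T_\lambda J^{-1}\Pi\|_F^2 .
\]
By \eqref{eq:linear} both terms on the right are linear in $\lambda$. The left side is nonnegative and vanishes at $\one$. So $\Pi S_\lambda(I-\Pi)=0$, which is the first claim. For an invariant $V\subseteq X_u$, take $J=H|_V$. Then $\{x\in X_u:Hx\perp HV\}$ is an invariant complement of $V$ in $X_u$.
\end{proof}

\begin{lem}\label{lem:star}
Let $R_\lambda$, $\lambda\in\mathbb R_{++}^N$, be operators on a finite-dimensional Hilbert space, with $R_\one=I$ and $R_\lambda^*R_\lambda$ linear in $\lambda$. If the algebra they generate is semisimple, then it is closed under adjoints.
\end{lem}

\begin{proof}
Let $V$ be a proper invariant subspace. By complete reducibility there is an idempotent $e\neq0$ with kernel $V$ that commutes with all $R_\lambda$. Put $Q=\|e\|^2I-e^*e\succeq0$. Its kernel is nonzero and lies in $\ran e^*=V^\perp$. The positive semidefinite operator
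\[
R_\lambda^*QR_\lambda=\|e\|^2R_\lambda^*R_\lambda-e^*R_\lambda^*R_\lambda e
\]
is linear in $\lambda$. For $x\in\ker Q$, its quadratic form at $x$ vanishes at $\lambda=\one$, hence for all $\lambda$. So $\ker Q$ is invariant.

Thus the orthogonal complement of every proper invariant subspace contains a nonzero invariant subspace. Let $V'$ be the largest invariant subspace of $V^\perp$. If $V+V'$ were proper, applying this statement to it would enlarge $V'$. Hence $V^\perp=V'$ is invariant.

If $e$ is any idempotent in the commutant, then $e^*$ has kernel $(\ran e)^\perp$ and range $(\ker e)^\perp$. Both are invariant, so $e^*$ is in the commutant. The commutant is spanned by idempotents, so it is closed under adjoints. The same then holds for the double commutant.
\end{proof}

\emph{Case (a).} Let $\fA$ be the algebra of pairs generated by the $(S_\lambda,T_\lambda)$, and let $\pi_Y$ and $\pi_X$ be its two coordinate representations. For every $z\in\fA$, the matrices $\pi_Y(z)$ and $\pi_X(z)$ are local and
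\begin{equation}\label{eq:inter}
\pi_Y(z)H=H\pi_X(z).
\end{equation}
By \eqref{eq:inter}, row regularity makes $\pi_X$ faithful and column regularity makes $\pi_Y$ faithful. By Lemma~\ref{lem:split}, $\pi_X$ is completely reducible, so $\fA$ is semisimple. Lemma~\ref{lem:star}, applied to $T_\lambda$ and to $S_\lambda^*$, shows that $\pi_X(\fA)$ and $\pi_Y(\fA)$ are closed under adjoints.

Identify $\fA$ with $\bigoplus_j\mathbb C^{m_j\times m_j}$ so that $\pi_X(z)^*=\pi_X(z^\dagger)$. Since $\pi_Y$ is faithful, $Y$ contains a copy of each irreducible representation $\mathbb C^{m_j}$. Write the inner product that this copy inherits as $\alpha^\dagger k_j^{-1}\alpha'$, with $k_j\succ0$, and put $k=\bigoplus_jk_j\in\fA$. For $z\in\fA$ we have $\pi_Y(z)^*=\pi_Y(z')$ for some $z'\in\fA$. Restricting to these copies identifies $z'$ and gives
\begin{equation}\label{eq:adj}
\pi_Y(z)^*=\pi_Y(kz^\dagger k^{-1}).
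\end{equation}

By \eqref{eq:linear}, $\hat W^{-1}B(\lambda)\in\pi_X(\fA)$ for all $\lambda$. Hence $\hat W^{-1}B_n=\pi_X(\beta_n)$ with $\beta_n\succeq0$ and $\sum_n\beta_n=I$. Define
\[
\hat W'=\hat W\pi_X(k^{-1}),\qquad A_n'=\pi_Y(k\beta_n)W .
\]
Then $\hat W'\succ0$. The operator $\pi_Y(k\beta_n)$ is self-adjoint by \eqref{eq:adj} and has nonnegative eigenvalues, so $A_n'\succeq0$. Likewise $\sum_nA_n'=\pi_Y(k)W\succ0$. Finally,
\[
A_n'W^{-1}=\pi_Y(k\beta_n),\qquad \hat W'^{-1}B_n=\pi_X(k\beta_n).
\]
By \eqref{eq:inter}, the dual data $\hat W'$ and $A_n'$ satisfy \eqref{eq:comp}.

\emph{Case (b).} All data are local, so \eqref{eq:match} restricts to each hop, and it suffices to prove compatibility on one hop. Distinct ports are now orthogonal. Put
\[
X_0=\bigoplus_u(\ker H_{\cdot u})^\perp,\qquad Y_0=\bigoplus_v\ran H_{v\cdot}.
\]
Suppose the hop is column regular, so that $X_0=X$. By Lemma~\ref{lem:split}, each $X_u$ is a sum of minimal invariant subspaces $V$. On such a subspace each $H_{vu}$ is zero or injective, because $S_{\lambda,v}H_{vu}=H_{vu}T_{\lambda,u}$. The invariant subspaces $H_{vu}V$ span $Y_0$, and by Lemma~\ref{lem:split} their orthogonal complements are invariant. So $Y_0$ and $Y_0^\perp$ are both invariant.

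If the hop is row regular, then $Y_0=Y$. Apply the same argument to $H^*$ and its symmetries $(T_\lambda^*,S_\lambda^*)$, which have the same linearity properties. It shows that $X_0$ and $X_0^\perp$ are invariant under the $T_\lambda^*$, hence under the $T_\lambda$.

In either case choose bases, port by port, adapted to these splittings. This does not affect compatibility. Then $H=H_0\oplus0$, and by \eqref{eq:linear} all the data split accordingly. The channel $H_0:X_0\to Y_0$ is column and row regular and has matched dual data, so the argument of case (a) applies to it. On the zero part, any local dual data satisfy \eqref{eq:comp}. The direct sum proves 1).

\subsection{Proofs of Proposition~\ref{prop:relay} and Corollary~\ref{cor:generic}}\label{app:cor}

\begin{proof}[Proof of Proposition~\ref{prop:relay}]
If \eqref{eq:orth} holds, then \eqref{eq:comm} holds with $K=I$. Conversely, let $u$ and $u'$ lie in classes 1 and 2. Consider link 1 from $u$ to $v$ and link 2 from $u'$ to $v$, with no relays and with interference treated as noise. Suppose $\cR=\hat\cR$. By Remark~\ref{rem:closed}, every point of these regions is attained by a scheme. Let $C_i(p)$ be the capacity of link $i$ alone with power $p$, and let $e_i$ be the unit vectors in $\mathbb R^N$.

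In $\cR$, a zero budget $P_2$ forces $r_2=0$. Hence any dual input covariance at $v$ with zero $A_2$-cost is annihilated by $H_{vu'}^\dagger$, since otherwise link 2 could use it. The rate pair $(C_1(p),0)$ lies in $\cR(pe_1)$. So some dual covariance $\hat\Sigma_1$ achieves $C_1(p)$ on link 1 with costs at most $pe_1$, and it causes no interference at $u'$. Define $\hat\Sigma_2$ in the same way. Using both together shows that $(C_1(p),C_2(p))\in\cR(pe_1+pe_2)$.

Take a forward scheme attaining this point, and let $G_1$ and $G_2$ be the whitened covariances of the two signals at $v$. Then
\[
C_1(p)\leq\log\det\big(I+G_1^{1/2}(I+G_2)^{-1}G_1^{1/2}\big)\leq\log\det(I+G_1)\leq C_1(p).
\]
Equality in the middle forces $G_2G_1=0$. Equality on the right forces $G_1$ to be the water-filling solution, and the same holds for $G_2$. For large $p$, their ranges are those of $W_v^{-1/2}H_{vu}$ and $W_v^{-1/2}H_{vu'}$. This proves \eqref{eq:orth}.
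\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
By local changes of coordinates, assume $W=I$ and $B(\one)=I$. If every $B_n$ is scalar, then \eqref{eq:comm} holds with $K=I$. For the converse, let $H$ have independent standard CSCG entries. Assumption~\ref{asm:rank}(b) holds almost surely, so an exact local dual gives a solution $K$ of \eqref{eq:comm}. Summing \eqref{eq:comm} over $n$ shows that $K$ commutes with every $\Gamma_v$.

Suppose that $H$ is a single block, so that $\dim X>\dim Y$. Then \eqref{eq:comm} shows that $B_n$ preserves $\ran\Gamma_v$, a uniformly distributed nonzero proper subspace. This has probability zero unless $B_n$ is scalar.

Suppose that $H$ has at least two blocks. Let $Q$ be a local Hermitian matrix commuting with every $\Gamma_v$, so that
\begin{equation}\label{eq:Q}
Q_uH_{vu}^\dagger H_{vu'}=H_{vu}^\dagger H_{vu'}Q_{u'}\qquad\forall v,u,u' .
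\end{equation}
Almost surely the nonzero singular values of each block are simple. By \eqref{eq:Q} with $u=u'$, the corresponding right singular vectors are eigenvectors of $Q$. Let $x$ and $x'$ be such vectors for two different blocks. If the blocks share a block column, then almost surely $x^\dagger x'\neq0$. If they share a block row, then almost surely $x^\dagger H_{vu}^\dagger H_{vu'}x'\neq0$. In both cases the two eigenvalues agree. Hence all these vectors have the same eigenvalue.

For $Q=K$, this gives $K\Gamma_v=\Gamma_vK=k\Gamma_v$ for one scalar $k>0$. By \eqref{eq:comm} we may then take $Q=B_n$. Each fixed block of $B_n$ now has a uniformly distributed vector as an eigenvector, which has probability zero unless the block is scalar. These scalars agree, so $B_n$ is a multiple of $I$.
\end{proof}

\end{document}
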